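# Guarding Polygons with Few Reflex Vertices: Tight Bounds Using 2-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Vertex-Vertex Art Gallery problem one is given a simple polygon and an integer $k$, and has to decide whether some $k$ vertices together see all vertices. Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi showed that it can be solved in time $2^{O(r^2\log r)}n^{O(1)}$, where $r$ is the number of reflex vertices. We determine the optimal dependence on $r$, up to a constant factor in the exponent. We give a deterministic algorithm with running time $2^{O(r\log r)}n^{O(1)}$, which also solves the Vertex-Boundary and Boundary-Vertex variants. It rests on a compression theorem: the pattern in which a solution covers the boundary can be described in $O(r\log r)$ bits, after which the guards are found by 2-SAT. Conversely, we prove that Vertex-Vertex Art Gallery cannot be solved in time $2^{o(r\log r)}n^{O(1)}$ unless FPT = W[1], and that it has no kernel of size polynomial in $r$ unless NP ⊆ coNP/poly.

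## 1 Introduction

Art Gallery is a central problem of computational geometry. Given a simple polygon $P$ and an integer $k$, it asks whether $k$ guards can be placed so that every target is seen by one of them. In the variant *X-Y Art Gallery*, the word X specifies where guards may stand and Y specifies the targets. Each of the two is Vertex, Boundary or Point. Thus Vertex-Vertex Art Gallery is Dominating Set in the visibility graph of $P$.

The problem is NP-hard [14], and W[1]-hard when parameterized by $k$ [9]. Giannopoulos therefore proposed the number $r$ of reflex vertices as a parameter (see [2]). It measures how far $P$ is from being convex, and $r$ guards always suffice when $r\ge1$. Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi [2] solved the Vertex-Vertex, Vertex-Boundary and Boundary-Vertex variants in time $2^{O(r^2\log r)}n^{O(1)}$. To our knowledge this is still the best bound. It leaves two basic questions. What is the right dependence on $r$? And is there a polynomial kernel, as there is for terrains with the same parameter [3]? We answer both for Vertex-Vertex Art Gallery.

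**Our results.** We solve all three variants in time $2^{O(r\log r)}n^{O(1)}$. They are therefore polynomial-time solvable for $r=O(\log n/\log\log n)$, where the earlier bound gave $r=O(\sqrt{\log n/\log\log n})$. More generally, if the candidate positions and the targets are arbitrary finite subsets of the boundary, we find $k$ guards in time $(k+r)^{O(k+r)}n^{O(1)}$.

| variant | previous bound [2] | this paper | |
|---|---|---|---|
| Vertex-Vertex, Vertex-Boundary, Boundary-Vertex | $2^{O(r^2\log r)}n^{O(1)}$ | $2^{O(r\log r)}n^{O(1)}$ | cor. 1 |
| Vertex-Vertex | | no $2^{o(r\log r)}n^{O(1)}$ algorithm | thm. 2 |
| Vertex-Vertex | | no $r^{O(1)}$ kernel | thm. 3 |

*Table 1. Complexity in terms of the number $r$ of reflex vertices. The lower bounds assume FPT ≠ W[1] and NP ⊄ coNP/poly, respectively.*

The boundary of $P$ consists of $O(r)$ convex chains. The algorithm of [2] guesses, for each chain, the sequence of guards that covers it. There may be $\Theta(r)$ sequences of length $\Theta(r)$, which accounts for the quadratic exponent. We show that these sequences are strongly correlated. Roughly speaking, once a guard has looked past another guard, their views appear in a predictable order on later chains. An amortized analysis shows that all the unpredictable choices together carry only $O(r\log r)$ bits.

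For the lower bounds we reduce $\kappa$-Clique on a $\nu$-vertex graph to guarding a polygon with only $O(\kappa^2\log\nu/\log\log\nu)$ reflex vertices. A vertex of the graph is encoded by a permutation of $t$ symbols, where $t!\ge\nu$. The permutation is realized by the way in which the views of $O(t)$ guards fit together on a wall.

**Related work.** The closest work is [2]. The reduction from covering sequences to monotone binary constraints is due to that paper, and our Lemmas 1 and 2 are versions of it. Jansen [13] earlier combined guessed budgets on paths with 2-SAT over ordered domains, in order to hit paths in graphs of small cyclomatic number. Proposition 2 is a form of the order claim for terrains [6]. Related properties of polygons appear in [8,10].

Covering problems on two tracks, and pockets that link guards, were used by Bonnet and Miltzow [9], whose polygons have unboundedly many reflex vertices per guard. The method of deriving running-time bounds from FPT ≠ W[1], through reductions from Clique with a logarithmic parameter, is developed by Molter [16] and in [17]. Variants with interior guards or targets are outside the scope of this paper. The Point-Point variant is $\exists\mathbb R$-complete [1].

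**Organization.** Section 2 collects preliminaries. Section 3 presents the algorithm, and Section 4 the lower bounds.

## 2 Preliminaries

**Parameterized complexity.** We use standard terminology [11]. Throughout, $n$ denotes the size of the input. A running time $2^{o(r\log r)}n^{O(1)}$ means $2^{(r\log r)/\psi(r)}n^{O(1)}$ for a computable, nondecreasing, unbounded function $\psi\ge1$.

**Polygons.** A simple polygon $P$ is a closed region whose vertices have rational coordinates. A vertex is *reflex* if its interior angle exceeds $\pi$. As in [2], angles equal to $\pi$ are allowed, and we make no general position assumption. Two points *see* each other if the segment between them lies in $P$. Convex polygons are trivial to guard, so we assume $r\ge1$. The following decomposition is standard (cf. [18]).

**Proposition 1.** *The reflex vertices together see all of $P$. In polynomial time, $\partial P$ can be partitioned into at most $4r$ sets, called* chains, *each of which is a single point or an open boundary arc without reflex vertices. Any two points of a chain see each other.*

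*Proof.* While some piece has a reflex angle, cut it by extending one of the two sides of that angle. After at most $r$ cuts all pieces are convex, and each contains a reflex vertex of $P$. The cuts have at most $2r$ endpoints on $\partial P$, including all reflex vertices. Take these points and the open arcs between them. Each arc lies in one convex piece. ∎

We orient $\partial P$ counterclockwise. Starting at a one-point chain gives a linear order $<$ on $\partial P$ in which every chain is an interval. For distinct $u,v\in\partial P$, we write $(u,v)$ for the open arc that runs counterclockwise from $u$ to $v$. It may pass through the starting point.

**Shortest paths.** Two points $u,v\in P$ are joined by a unique shortest path $\gamma(u,v)$ in $P$, which can be computed in polynomial time [15]. It is polygonal and bends only at reflex vertices. It meets every segment contained in $P$ in a connected set, since otherwise it could be shortened.

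A vertex $\rho$ *blocks* the arc $(u,v)$ if $\rho\in(u,v)$ and $\gamma(u,v)$ bends at $\rho$. An arc is *clear* if no vertex blocks it. Hence $u$ sees $v$ if and only if both $(u,v)$ and $(v,u)$ are clear.

**Proposition 2.** *If every reflex vertex in $(u,v)$ lies in some clear arc $(u',v')\subseteq(u,v)$, then $(u,v)$ is clear.*

*Proof.* Suppose that $\rho$ blocks $(u,v)$ and that $\rho\in(u',v')\subseteq(u,v)$. We show that $\rho$ blocks $(u',v')$.

The two segments of $\gamma(u,v)$ at $\rho$ span a closed wedge of angle less than $\pi$. Near $\rho$ this wedge contains the exterior of $P$, because the path cannot be shortened. Choose a line that meets the wedge only in $\rho$, and that contains no other vertex and none of $u,v,u',v'$. Follow it from $\rho$ in both directions to the first boundary points $s,s'$, named so that $\rho,s',s$ is the counterclockwise order.

Removing the segment $ss'$ splits $P$ into three components. Let $P^-$ be the one containing $(s,\rho)$ and $P^+$ the one containing $(\rho,s')$. Near $\rho$, both lie strictly on the wedge's side of the line, with the exterior of $P$ between them.

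By connectedness, $\gamma(u,v)$ meets $ss'$ only in $\rho$. One of its two halves therefore lies in $P^-$ and the other in $P^+$. As $\rho\in(u,v)$, we get $u\in(s,\rho)$ and $v\in(\rho,s')$. Consequently $u'\in(s,\rho)$ and $v'\in(\rho,s')$.

The path $\gamma(u',v')$ must meet both segments $s\rho$ and $\rho s'$, so by connectedness it contains $\rho$. It contains no other point of $ss'$, for otherwise it would bend or end at a point of $ss'$ other than $\rho$. Thus it enters $\rho$ from $P^-$ and leaves into $P^+$, which means that it bends at $\rho$. ∎

**Signed 2-SAT.** Consider variables over finite linearly ordered domains, and clauses with at most two literals of the form $x\le d$ or $x\ge d$. A satisfying assignment can be found in polynomial time if one exists [5]. Indeed, introduce a Boolean variable for each statement $x\ge d$ and require it to imply the statements with smaller $d$. This gives an ordinary 2-SAT instance [4].

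## 3 Algorithms

In this section we solve the following generalization of Vertex-Vertex Art Gallery.

> **Annotated Art Gallery**  **Parameter:** $k+r$.
> **Input:** A simple polygon $P$ with $r$ reflex vertices, finite sets $G,T\subseteq\partial P$, and an integer $k$.
> **Question:** Are there at most $k$ points of $G$ that together see all of $T$?

Section 3.1 treats the case in which the chain of every guard is known. Section 3.2 reduces the general case to it.

### 3.1 Guarding with Prescribed Chains

> **Art Gallery with Prescribed Chains**
> **Input:** A simple polygon with its chains and a set of *guards*. Each guard $g$ has a nonempty finite *domain* $D_g$ of non-reflex points, all in one chain. There is also a finite set $T$ of boundary *targets*, and no chain contains both a target and a domain.
> **Task:** Find a *placement*, consisting of a point $x_g\in D_g$ for each guard, that sees all targets.

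A *group* is a nonempty intersection of $T$ with a chain. Let $N$ be the number of guards plus the number of groups. We number these $N$ objects in the order of their chains, breaking ties between guards arbitrarily, and use $<$ for this order too. A solution is *ordered* if $g<h$ implies $x_g<x_h$.

Consider a group $Q=\{q_1<\dots<q_{|Q|}\}$ and a point $x$ of some domain. Define
$$a_Q(x)=\min\{i:(x,q_i)\text{ is clear}\},\qquad b_Q(x)=\max\{i:(q_i,x)\text{ is clear}\},$$
with the values $|Q|+1$ and $0$, respectively, if there is no such index.

**Lemma 1.** *The arc $(x,q_i)$ is clear exactly when $i\ge a_Q(x)$, and $(q_i,x)$ is clear exactly when $i\le b_Q(x)$. Hence $x$ sees $q_i$ if and only if $a_Q(x)\le i\le b_Q(x)$. Both $a_Q$ and $b_Q$ are nondecreasing on every domain.*

*Proof.* Enlarging one of these arcs by moving an endpoint within its chain adds no reflex vertex. By Proposition 2, a clear arc remains clear. Moving the endpoint in $Q$ gives the first statement. Moving the endpoint in the domain gives the monotonicity. ∎

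When a placement is fixed, we abbreviate $a_Q(x_g)$ and $b_Q(x_g)$ to $a_Q(g)$ and $b_Q(g)$. The *view* of $g$ on $Q$ is the possibly empty integer interval $[a_Q(g),b_Q(g)]$.

**Definition 1.** A *plan* assigns to each group $Q$ a nonempty sequence $h_1,\dots,h_t$ of guards, with repetitions allowed. A placement *obeys* the plan if, for each $Q$ and its sequence,
$$a_Q(h_1)\le1,\qquad a_Q(h_{l+1})\le b_Q(h_l)+1\quad(1\le l<t),\qquad b_Q(h_t)\ge|Q|.$$

**Lemma 2.** *Every placement that obeys a plan is a solution. Given a plan, one can find in polynomial time a placement that obeys it, if there is one.*

*Proof.* For $q_i\in Q$, take the least $l$ with $b_Q(h_l)\ge i$. The conditions give $a_Q(h_l)\le i$, so $h_l$ sees $q_i$.

The inequality $a_Q(x_h)\le b_Q(x_g)+1$ is equivalent to
$$\bigwedge_{i=1}^{|Q|}\bigl(a_Q(x_h)\le i\ \vee\ b_Q(x_g)\ge i\bigr).$$
By monotonicity, each statement $a_Q(x_h)\le i$ is constant or has the form $x_h\le d$. Likewise, each statement $b_Q(x_g)\ge i$ is constant or has the form $x_g\ge d$. Obeying the plan is thus an instance of signed 2-SAT. ∎

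It remains to find a short list of plans. **For Lemmas 3–6 we fix an ordered solution.** We will describe a plan that it obeys using $O(N\log N)$ bits.

**Definition 2.** A guard $g<Q$ *reaches* $Q$ if $a_Q(g)\le|Q|$. A guard $g>Q$ *reaches* $Q$ if $b_Q(g)\ge1$. A guard $g$ is

1. a *left guard* of $Q$ if $g<Q$, it reaches $Q$, and it sees a target in a group after $Q$;
2. a *right guard* of $Q$ if $g>Q$, it reaches $Q$, and it sees a target in a group before $Q$;
3. *special* for $Q$ if it sees a target of $Q$ but is neither a left nor a right guard of $Q$.

The *profile* of $g$ consists of the set of groups it reaches, and the first and last group in which it sees a target, if any.

**Observation 1.** *A guard is special for at most two groups. The profiles determine all left and right guards, and each profile can be written in $O(\log N)$ bits and decoded in polynomial time.*

Indeed, a guard can be special only for the first or the last group in which it sees a target. As $x_g$ runs through $D_g$, the truth value of "$g$ reaches $Q$" changes at most once, by Lemma 1. So the set of groups reached by $g$ belongs to a list of at most $N$ sets, which can be computed from the input.

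The next two lemmas restrict how the views of different guards can lie relative to each other.

**Lemma 3.** *Let $g,h$ be guards and $Q$ a group with $g<h<Q$.*

*(a) If $h$ sees a target in a group after $Q$, then $b_Q(g)\le b_Q(h)$.*

*(b) If $g$ reaches a group $Q'$ with $h<Q'<Q$, then $a_Q(g)\le a_Q(h)$.*

*Proof.* (a) Let $v$ be that target, and let $q\in Q$ be such that $(q,x_g)$ is clear. The cyclic order is $q,v,x_g,x_h$. The clear arcs $(q,x_g)$ and $(v,x_h)$ cover $(q,x_h)$, which is then clear by Proposition 2.

(b) Choose $u\in Q'$ such that $(x_g,u)$ is clear, and let $q\in Q$ be such that $(x_h,q)$ is clear. The cyclic order is $x_g,x_h,u,q$, so these two arcs cover $(x_g,q)$. Hence $(x_g,q)$ is clear. ∎

**Lemma 4.** *Suppose that a left guard $g$ of $Q$ sees $q_i$ and a right guard $h$ of $Q$ sees $q_j$, where $i<j$. Then $g$ sees $q_j$ or $h$ sees $q_i$.*

*Proof.* By Lemma 1, the arcs $(x_g,q_j)$ and $(q_i,x_h)$ are clear. It suffices to show that $(q_j,x_g)$ or $(x_h,q_i)$ is clear. Let $g$ see a target $v$ in a group after $Q$, and let $h$ see a target $u$ in a group before $Q$.

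1. If $v<x_h$, the clear arcs $(q_j,x_h)$ and $(v,x_g)$ cover $(q_j,x_g)$.
2. If $x_g<u$, the clear arcs $(x_h,u)$ and $(x_g,q_i)$ cover $(x_h,q_i)$.
3. Otherwise the cyclic order is $q_j,x_h,v,u,x_g$. The clear arcs $(q_j,x_h)$, $(x_h,u)$ and $(v,x_g)$ cover all of $(q_j,x_g)$ except $x_h$, which is not reflex.

In each case Proposition 2 applies. ∎

**Definition 3.** The *left staircase* $L_Q$ consists of the left guards $g$ of $Q$ such that $a_Q(g)\le a_Q(h)$ for all left guards $h>g$ of $Q$. The *right staircase* $R_Q$ consists of the right guards $g$ of $Q$ such that $b_Q(g)\ge b_Q(h)$ for all right guards $h<g$ of $Q$.

**Observation 2.** *Along either staircase, both $a_Q$ and $b_Q$ are nondecreasing. The view of every left guard is contained in the view of a member of $L_Q$. The same holds for right guards and $R_Q$.*

For $L_Q$, monotonicity follows from the definition and Lemma 3(a). Given a left guard $g$, choose a left guard $h\ge g$ that minimizes $a_Q(h)$. Then $h\in L_Q$, and its view contains that of $g$ by Lemma 3(a). The statements for $R_Q$ follow by reflecting the polygon, which exchanges left and right.

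The staircases may have $\Theta(N^2)$ members in total. The main step of the algorithm is that they nevertheless have a short description.

**Lemma 5.** *Given the input and the profiles, all staircases can be recovered in polynomial time from a string of $O(N\log N)$ bits.*

*Proof.* By symmetry we only treat the left staircases. For a group $Q$, list its left guards in decreasing order. If the list is nonempty, its first entry belongs to $L_Q$. For a member $y\in L_Q$, let $s$ be the number of consecutive non-members that directly follow $y$ in the list. These numbers determine $L_Q$.

Call a left guard $g<y$ *safe* for $(Q,y)$ if it reaches a group $Q'$ with $y<Q'<Q$. This can be read from the profiles. By Lemma 3(b), a safe guard satisfies $a_Q(g)\le a_Q(y)$. The next member of $L_Q$ after $y$ in the list is precisely the first later entry that satisfies this inequality. Therefore none of the $s$ skipped entries is safe.

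If $y$ is the last entry, or the entry after $y$ is safe, then the decoder knows that $s=0$ and we write nothing. Otherwise we call $(Q,y)$ an *event* and write $s+1$ in the Elias gamma code [12], a prefix code that uses $2\lfloor\log_2(s+1)\rfloor+1$ bits. Doing this for all groups in order gives a string from which the left staircases can be decoded.

We now bound its length. For an event $(Q,y)$, let $U$ consist of the first $w=\max(s,1)$ entries after $y$. No guard in $U$ is safe for $(Q,y)$. The event uses at most $3+2\log_2w\le3(1+\ln w)$ bits. Write $d(g,Q)$ for the number of $Q$ minus the number of $g$, and put
$$\delta=d(y,Q),\qquad\Delta=\max_{g\in U}d(g,Q).$$
Applying $1+\ln z\le z$ to $z=w\delta/\Delta$ gives
$$1+\ln w\ \le\ \ln\frac\Delta\delta+\frac{w\delta}\Delta\ \le\ \ln\frac\Delta\delta+\sum_{g\in U}\frac{\delta}{d(g,Q)}.\tag{1}$$
We charge the first term to the group $Q$, and each summand to its guard $g$.

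*Claim. Each group is charged at most $\ln N$.*

*Proof.* If $L_Q$ has a next member $y'$ after $y$, then $y'\le\min U$, so $d(y',Q)\ge\Delta$. The intervals $[\delta,\Delta]$ of the events of $Q$ thus have disjoint interiors. They lie in $[1,N]$, so the terms $\ln(\Delta/\delta)$ sum to at most $\ln N$. ⌟

*Claim. Each guard is charged at most $1+\ln N$.*

*Proof.* Let $Q_1<Q_2<\cdots$ be the groups after $g$ that $g$ reaches. Put $d_j=d(g,Q_j)$ and $d_0=0$. Only events of these groups can charge $g$. For each group at most one event does so, since the sets $U$ of its events are disjoint.

Suppose that $(Q_j,y)$ charges $g$. Then $y>g$. If $j\ge2$, then also $y>Q_{j-1}$, because $g$ is not safe. In both cases $\delta\le d_j-d_{j-1}$. The total charge to $g$ is therefore at most
$$\sum_j\frac{d_j-d_{j-1}}{d_j}\ \le\ \sum_{i=1}^N\frac1i\ \le\ 1+\ln N.\qquad\lrcorner$$

Summing (1) over all events shows that the string has at most $3N(1+\ln N)$ bits. ∎

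**Lemma 6.** *The solution obeys a plan whose sequences are concatenations of at most $6N$ blocks in total. Each block in the sequence of $Q$ is a single guard, or a run of consecutive members of $L_Q$ or of $R_Q$ in increasing order.*

*Proof.* Let $Q$ have $e_Q$ special guards. The union of their views can be partitioned greedily into at most $e_Q$ intervals, each contained in one view. The other indices in $[1,|Q|]$ form at most $e_Q+1$ intervals, which are covered by left and right guards.

Let $J$ be one of the latter intervals. Suppose that some index of $J$ is seen by no left guard, and let $j$ be the last such index. A right guard sees $q_j$. By Lemma 4, this guard also sees every earlier target of $Q$ that is seen by a left guard. So all indices of $J$ up to $j$ are covered by right guards. By Observation 2, $J$ splits into a prefix covered by $R_Q$ and a suffix covered by $L_Q$, either of which may be empty.

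We have partitioned $[1,|Q|]$ into at most $3e_Q+2$ intervals. For each such interval $[i,j]$ we find a block $h_1,\dots,h_t$ with
$$a_Q(h_1)\le i,\qquad a_Q(h_{l+1})\le b_Q(h_l)+1\quad(1\le l<t),\qquad b_Q(h_t)\ge j.$$
If the interval lies in the view of a special guard, take that guard.

Otherwise the interval is covered by one staircase. Let $h_1$ be its last member with $a_Q(h_1)\le i$. Then $b_Q(h_1)\ge i$ by monotonicity. Continue along the staircase up to the first member $h_t\ge h_1$ with $b_Q(h_t)\ge j$. For $l<t$, the index $b_Q(h_l)+1$ lies in $[i,j]$. It is seen by some member, which must come after $h_l$. Monotonicity now gives $a_Q(h_{l+1})\le b_Q(h_l)+1$.

Concatenating the blocks in the order of their intervals gives a sequence that satisfies Definition 1. By Observation 1, $\sum_Q(3e_Q+2)\le6N$. ∎

**Lemma 7.** *In time $N^{O(N)}n^{O(1)}$ one can either find a solution to Art Gallery with Prescribed Chains or correctly report that there is no ordered solution.*

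*Proof.* Suppose that an ordered solution exists. Write down its profiles, then the string of Lemma 5, and then the blocks of Lemma 6. A block is specified by its group, its type, and its first and last guard. This description has $O(N\log N)$ bits. In polynomial time it can be decoded into a plan that the solution obeys.

The algorithm enumerates all strings up to this length, discards those that do not decode to a plan, and applies Lemma 2 to the rest. Every placement it finds is a solution, whether or not the string describes that placement faithfully. If an ordered solution exists, at least one string succeeds. ∎

### 3.2 Guarding Simple Polygons

**Theorem 1.** *Annotated Art Gallery can be solved deterministically in time $(k+r)^{O(k+r)}n^{O(1)}$.*

*Proof.* Compute the chains of Proposition 1. For every chain $C$, guess the number $k_C\le|G\cap C|$ of solution points in $C$, subject to $\sum_Ck_C\le k$. There are at most $(k+1)^{4r}$ guesses. Treat each chain with $k_C>0$ as follows.

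1. If $C$ is a reflex vertex, select it and delete all targets that it sees.
2. Otherwise create $k_C$ guards with domain $G\cap C$ and delete the targets in $C$. Any placement of these guards sees the deleted targets.

The result is an instance of Art Gallery with Prescribed Chains with $N\le k+4r$, to which we apply Lemma 7. Any solution it finds, together with the selected reflex vertices, solves the original instance. Conversely, a solution of the original instance yields an ordered solution for the correct guess, by sorting its points within each chain. ∎

**Corollary 1.** *Vertex-Vertex, Vertex-Boundary and Boundary-Vertex Art Gallery can be solved in time $2^{O(r\log r)}n^{O(1)}$.*

*Proof.* If $k\ge r$, the answer is yes by Proposition 1. Otherwise we apply Theorem 1. For the Vertex-Vertex variant, both $G$ and $T$ are the vertex set.

The other two variants are discretized as in [2]. Subdivide each edge wherever a line through two vertices meets it in a single point. All interior points of a resulting segment see the same vertices. Let $Z$ consist of the endpoints and midpoints of these segments. Then $Z$ has polynomial size, and every boundary point sees the same vertices as some point of $Z$. So $Z$ can replace $\partial P$, either as the set of targets or as the set of candidate positions. ∎

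## 4 Hardness proofs

The lower bounds pass through a covering problem on two copies of the real line.

> **Two-Track Cover**  **Parameter:** $m$.
> **Input:** Nonempty finite sets $T_1,T_2\subset\mathbb Q$ and $D_1,\dots,D_m\subset\mathbb Q^2$. Each $D_i$ lies on a line of positive slope. For all $(x,y)\in D_i$, no point of $T_1$ is at distance exactly $1$ from $x$, and no point of $T_2$ is at distance exactly $1$ from $y$.
> **Question:** Can one choose $(x_i,y_i)\in D_i$ for each $i$ so that $T_1\subseteq\bigcup_i[x_i-1,x_i+1]$ and $T_2\subseteq\bigcup_i[y_i-1,y_i+1]$?

**Lemma 8.** *Let $H$ be a graph with $\nu$ vertices and at least one edge, let $2\le\kappa\le\nu$, and let $t$ be the least integer with $t!\ge\nu$. In polynomial time one can construct an instance of Two-Track Cover with $m=O(\kappa^2t)$ that is a yes-instance if and only if $H$ has a clique of size $\kappa$.*

*Proof.* We first build a system on one line. It has variables with finite domains in $[0,1)$. A variable $v$ may own several *sliders*, which are intervals $[f(v),f(v)+1]$ with $f$ affine and strictly increasing. The goal is to choose values so that the sliders cover certain fixed intervals, called *zones*. Each gadget below is translated to its own part of the line, so that its sliders never meet the zones of another gadget.

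*Comparisons.* Let $f(u)$ and $f'(v)$ take values in $[0,1]$. The sliders $[f'(v)-1,f'(v)]$ and $[f(u),f(u)+1]$ cover the zone $[0,1]$ exactly when $f(u)\le f'(v)$.

*Codes.* Let $M=4t+8$ and $\theta=M^{-(t+1)}$. For $s=1,\dots,t+1$ define $\varphi_s(z)=(4s+z)/M$. These maps send $[0,1)$ injectively to pairwise disjoint subsets of $[0,1)$. Give each vertex $p$ of $H$ its own permutation $\pi_p$ of $\{1,\dots,t\}$, and put
$$\Phi_p=\varphi_{\pi_p(1)}\circ\dots\circ\varphi_{\pi_p(t)}\circ\varphi_{t+1},\qquad c_p=\Phi_p(0).$$
Then $\Phi_p(z)=c_p+\theta z$. The numbers $c_p$ are distinct multiples of $4\theta$, and $c_p+\theta\le1$.

*Variables.* Create variables $z_1,\dots,z_\kappa$ with domain $\{c_p:p\in V(H)\}$. For each pair $i<j$, create new variables $w_0,\dots,w_t$, and write $w_{t+1}$ for $z_j$.

Every ordered pair $(p,q)$ of adjacent vertices contributes one value to the domain of each of $w_0,\dots,w_t$. The value for $w_0$ is $\Phi_p(c_q)$. For $1\le s\le t$, the value for $w_s$ is the argument to which $\varphi_s$ is applied during the evaluation of $\Phi_p(c_q)$. Two comparisons enforce
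$$z_i\le w_0\le z_i+\theta.\tag{2}$$

*Plugs and sockets.* Each pair $i<j$ gets one more gadget. For $s=0,\dots,t$ it has a slider $[Mw_s,Mw_s+1]$, called a *plug*. For $s=1,\dots,t+1$ it has a *socket*, which consists of the zone $[4s,4s+2]$ and the sliders
$$[4s+w_s-1,\ 4s+w_s]\qquad\text{and}\qquad[4s+w_s+1,\ 4s+w_s+2].$$
These two sliders meet no other zone, and they leave an open gap of length exactly one in their own zone. A plug meets at most one zone, and there are as many plugs as gaps. So the zones are covered if and only if the plugs fill the gaps exactly and one-to-one. Equivalently, there is a bijection $\sigma:\{0,\dots,t\}\to\{1,\dots,t+1\}$ with
$$w_s=\varphi_{\sigma(s)}(w_{\sigma(s)})\qquad(0\le s\le t).\tag{3}$$

*Claim. The values $z_i=c_p$ and $z_j=c_q$ extend to values of $w_0,\dots,w_t$ satisfying (2) and (3) if and only if $pq\in E(H)$.*

*Proof.* If $pq$ is an edge, use the values contributed by $(p,q)$, with $\sigma$ given by $0\mapsto\pi_p(1)\mapsto\dots\mapsto\pi_p(t)\mapsto t+1$.

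Conversely, let $w_0=\Phi_{p'}(c_{q'})$, where $p'q'$ is an edge. By (2) we have $|c_p-c_{p'}|\le\theta$, so $p=p'$. The maps $\varphi_s$ have disjoint images. Hence (3) forces $\sigma(0)=\pi_p(1)$, and it forces $w_{\pi_p(1)}$ to be the value contributed by $(p,q')$. Repeating this argument along the composition $\Phi_p$ gives $w_{t+1}=c_{q'}$. Thus $q=q'$. ⌟

By the claim, all zones can be covered if and only if $H$ has a $\kappa$-clique. The system has $O(\kappa^2t)$ variables and sliders.

*Passing to two tracks.* Call the present line track 2, and add a new line as track 1. Replace each variable $v$ that owns $\ell-2$ sliders by copies $v_1,\dots,v_\ell$ with the same domain. On a fresh part of track 1, give $v_j$ the slider $[j+v_j,j+v_j+1]$ and add the zone $[2,\ell+1]$. This zone is covered exactly when $v_1\ge v_2\ge\dots\ge v_\ell$.

On track 2, add the comparison $v_1\le v_\ell$, and give one of the old sliders of $v$ to each of $v_2,\dots,v_{\ell-1}$. All copies are forced to be equal, so the new system is equivalent to the old one. Every variable now owns exactly one slider on each track.

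The endpoints of all possible slider positions cut the zones into open intervals. Replace the zones by the midpoints of these intervals. As sliders are closed, they cover the zones if and only if they cover the midpoints. No midpoint is an endpoint of a slider. Finally, scale both tracks by two. For each variable, the possible pairs of centers of its two sliders form a set $D_i$ on a line of positive slope. All sets have polynomial size, and all numbers have polynomially many bits. ∎

We next realize each set $D_i$ by a room with a constant number of reflex vertices.

**Lemma 9.** *An instance of Two-Track Cover can be transformed in polynomial time into an equivalent instance of Vertex-Vertex Art Gallery with $k=2m$ and $r\le14m$.*

*Proof.* The polygon consists of a convex hall with $m$ convex rooms on top of it. Each room opens into the hall through a narrow door and has six convex pockets. The construction uses a sufficiently small rational $\varepsilon>0$, which is chosen at the end. Constants in $O(\varepsilon)$ may depend on the instance.

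*Hall and rooms.* Define points on the *floor* by
$$F_1(x)=(-1+\varepsilon x,\,-1),\qquad F_2(y)=(1+\varepsilon y,\,-1).$$
Let $\eta=1/(30m)$. For $1\le i\le m$, let $A_i(X,Y)=(i+\eta(X+iY),\ \eta Y)$. Take the image under $A_i$ of the convex hexagon with vertices
$$(0,0),\ (4,1),\ (4,2),\ (2,4),\ (-2,4),\ (-4,2).$$
Replace its lowest vertex $o_i=(i,0)$ by the two vertices $(i\pm\varepsilon\omega,0)$, where $\omega=3\eta/(1+3\eta)$. The resulting convex heptagon is *room $i$*, and its bottom edge is its *door*.

The *hall* is the convex hull of the doors and of the points in $F_1(T_1)\cup F_2(T_2)$. These floor points are made vertices of the polygon. The hall is a trapezoid whose corners are floor vertices and door endpoints.

Fix a room $i$. The points $g=A_i(3,3)$ and $h=A_i(-3,3)$ are midpoints of two of its edges. Both have height $3\eta$. The line $go_i$ passes through $F_1(0)$, and the line $ho_i$ passes through $F_2(0)$.

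Let $g(x)$ be the point where the line $F_1(x)o_i$ meets the edge containing $g$. Define $h(y)$ in the same way from $F_2(y)$ and the edge containing $h$. As $x$ and $y$ increase, these points move counterclockwise along the room. For each $(x,y)\in D_i$ we make $g(x)$ and $h(y)$ vertices, called *$g$-candidates* and *$h$-candidates*.

*Spikes.* Let $I_g$ be a segment of length $O(\varepsilon)$ on the edge containing $g$, with all $g$-candidates in its interior. Define $I_h$ likewise. Add to the polygon the two triangles with base $I_g$ and *tips* $A_i(1,4.01)$ and $A_i(0.5,4.01)$. Also add the two triangles with base $I_h$ and tips $A_i(-1,4.01)$ and $A_i(-0.5,4.01)$. Each triangle protrudes through the top edge of the room as a thin spike.

*Links.* Write $D_i=\{(x_1,y_1),\dots,(x_\ell,y_\ell)\}$ in increasing order. On the line of $D_i$, choose further points $(x_c,y_c)$ for $c=\frac12,\frac32,\dots,\ell+\frac12$, so that all these points appear in the order of their indices.

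We attach two pockets, called *links*. The *top link* is built near $w=A_i(0,4.01)$, just outside the top edge. The *side link* is built near $w=A_i(4.01,1.5)$, just outside the edge from $A_i(4,1)$ to $A_i(4,2)$. In either case call that edge $e$, and let $\rho$ and $\rho'$ be the points where the segments $wg$ and $wh$ cross it.

The lines $g(x)\rho$ and $h(y)\rho'$ meet in a point $\Psi(\varepsilon x,\varepsilon y)$. Here $\Psi$ is a rational map that does not depend on $\varepsilon$, and $\Psi(0,0)=w$. Near $w$ it has a smooth inverse, given by central projections. Its differential $J$ at the origin is therefore invertible. Define
$$q_c=w+\varepsilon J(x_c,y_c).$$
These points are distinct and collinear. They differ from $\Psi(\varepsilon x_c,\varepsilon y_c)$ by $O(\varepsilon^2)$. Hence the rays from $q_c$ through $\rho$ and $\rho'$ leave the room at
$$g(x_c+O(\varepsilon))\qquad\text{and}\qquad h(y_c+O(\varepsilon)).\tag{4}$$
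The link is the convex hull of $\rho$, $\rho'$ and the points $q_c$. We make every $q_c$ a vertex, which the next claim justifies.

*Claim 1. The link is a convex quadrilateral with opposite sides $\rho\rho'$ and $q_{1/2}q_{\ell+1/2}$.*

*Proof.* The points $q_c$ lie strictly on the outer side of the line of $e$. Their own line has direction $J(1,\lambda)$, where $\lambda>0$ is the slope of the line of $D_i$. Move a point from $w$ in this direction. Both of its projections onto the room boundary, through $\rho$ and through $\rho'$, move counterclockwise with nonzero speed. So the point turns counterclockwise about both $\rho$ and $\rho'$. This means that $\rho$ and $\rho'$ lie strictly to the left of its line of motion. The line of the points $q_c$ is parallel to this one and at distance $O(\varepsilon)$, so the same holds for it. Each of the two segments thus lies strictly on one side of the line of the other. ⌟

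This completes the polygon $P$. For small $\varepsilon$, the six pockets of a room are pairwise disjoint. Room $i$ and its pockets lie in the strip $|X-i|<1/3$, and they meet the hall only in the door. So $P$ consists of convex pieces glued along segments in a tree pattern, and it is simple. Only the endpoints of doors and pocket mouths can be reflex. Hence $r\le14m$.

*Claim 2. A set of at most $2m$ vertices sees all tips if and only if it consists of one $g$-candidate and one $h$-candidate from every room.*

*Proof.* A tip sees exactly its own triangle. The vertices in this triangle are the tip, the two endpoints of the mouth of its spike, and the candidates on its base. Hence a candidate sees the two tips that belong to its base, and any other vertex sees at most one tip. There are $4m$ tips, and the claim follows. ⌟

*Claim 3. Suppose that the guards are as in Claim 2, and that those in room $i$ are $g(x_j)$ and $h(y_{j'})$. The vertices of both links of this room are seen if and only if $j=j'$.*

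*Proof.* A guard in another room cannot see these vertices, because the connecting segment stays strictly above the hall. A vertex $q_c$ sees a candidate of its own room exactly when their segment passes through the mouth $\rho\rho'$. Equivalently, the candidate lies on the arc of the room boundary that joins the two points (4) and avoids $e$.

For the side link, this arc runs counterclockwise from the first of these points to the second. So $q_c$ is seen if and only if $j>c$ or $j'<c$. This holds for all $c$ exactly when $j'\le j$.

For the top link, the arc runs counterclockwise from the second point to the first. So $q_c$ is seen if and only if $j<c$ or $j'>c$. This holds for all $c$ exactly when $j\le j'$. ⌟

*Claim 4. The floor vertices seen by a candidate $g(x)$ are the points $F_1(\alpha)$ with $\alpha\in T_1$ and $|\alpha-x|<1$. The analogous statement holds for $h(y)$, $F_2$ and $T_2$.*

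*Proof.* The candidate has height $z=3\eta+O(\varepsilon)$. On the floor it sees the central projection of its door. This is an interval with center $F_1(x)$ and half-length
$$\varepsilon\omega\,\frac{1+z}{z}=\varepsilon\,(1+O(\varepsilon)).$$
We have $|\alpha-x|\ne1$ for all $\alpha\in T_1$, and the points of $F_2(T_2)$ are at distance $2-O(\varepsilon)$ from the center. The claim follows for small $\varepsilon$. The argument for $h(y)$ is the same. ⌟

Every vertex not covered by Claims 2–4 lies on the boundary of a convex room, and is seen by the guards of that room. Thus the solutions with at most $2m$ guards correspond exactly to the solutions of the Two-Track Cover instance.

It remains to choose $\varepsilon$. All coordinates are rational functions of $\varepsilon$ of bounded degree, whose coefficients have polynomially many bits. The requirements on $\varepsilon$ used above are polynomially many strict inequalities between such functions, each valid for all sufficiently small $\varepsilon>0$. By Cauchy's root bound, the nonzero roots of the numerators and denominators involved have absolute value at least $2^{-n^{O(1)}}$. So a suitable $\varepsilon=2^{-n^{O(1)}}$ satisfies all requirements, and the construction takes polynomial time. ∎

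The first lower bound now follows by the argument used in [17, Lemma 3.1].

**Theorem 2.** *Unless FPT = W[1], Vertex-Vertex Art Gallery cannot be solved in time $2^{o(r\log r)}n^{O(1)}$.*

*Proof.* Suppose that it can be solved in time $2^{(r\log r)/\psi(r)}n^{O(1)}$. Let $(H,\kappa)$ be a nontrivial instance of the W[1]-complete problem Clique [11], with $\nu$ vertices. Lemmas 8 and 9 give, in polynomial time, an equivalent polygon with $r=O(\kappa^2t)$. Since $(t-1)!<\nu$, we have $t\log t=O(\log\nu)$. Hence $r\log r\le C(\kappa)\log\nu$ for a computable function $C$.

If $\psi(r)\ge C(\kappa)$, the exponential factor in the running time is at most $\nu$. Otherwise $r$ is bounded by a computable function of $\kappa$, and so is that factor. In both cases Clique is solved in time $f(\kappa)\nu^{O(1)}$ for a computable function $f$. ∎

For kernels we use cross-composition [7]. Suppose that $\tau$ instances of an NP-hard problem, each of size at most $s$ and all equivalent under a polynomial equivalence relation, can be combined in polynomial time into one instance of a parameterized problem. Suppose that this instance is a yes-instance exactly when one of the inputs is, and that its parameter is polynomial in $s+\log\tau$. Then the parameterized problem has no polynomial kernel unless NP ⊆ coNP/poly.

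**Theorem 3.** *Unless NP ⊆ coNP/poly, Vertex-Vertex Art Gallery has no kernel of size polynomial in $r$.*

*Proof.* Take $\tau$ nontrivial instances of Clique with the same $\kappa$, each with at most $s$ vertices. Their disjoint union has a $\kappa$-clique if and only if one of them does. Applying Lemmas 8 and 9 to the union gives an equivalent polygon with $r=O(s^2\log(s\tau))$. This is a cross-composition. ∎

## 5 Conclusion

Assuming FPT ≠ W[1], the optimal dependence of Vertex-Vertex Art Gallery on the number of reflex vertices is $2^{\Theta(r\log r)}$. In contrast to terrain guarding, the problem has no polynomial kernel for this parameter unless NP ⊆ coNP/poly. We mention three questions that our results do not settle.

1. The algorithm also solves the Vertex-Boundary and Boundary-Vertex variants, but the lower bounds are proved only for the Vertex-Vertex variant. Do they extend to the other two?
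2. Proposition 2 uses the fact that a chord separates a simple polygon. What is the optimal dependence on $r$ for polygons with holes?
3. Theorem 1 spends $O(\log(k+r))$ bits on every chain, even when there are few guards. Is a running time of $r^{O(k)}n^{O(1)}$ possible?

## References

1. M. Abrahamsen, A. Adamaszek, and T. Miltzow. The art gallery problem is ∃ℝ-complete. In *Proc. 50th STOC*, 2018.
2. A. Agrawal, K. V. K. Knudsen, D. Lokshtanov, S. Saurabh, and M. Zehavi. The parameterized complexity of guarding almost convex polygons. In *Proc. 36th SoCG*, pages 3:1–3:16, 2020. Full version: arXiv:2003.07793.
3. A. Agrawal, S. Kolay, and M. Zehavi. Parameter analysis for guarding terrains. *Algorithmica*, 84(4):961–981, 2022.
4. B. Aspvall, M. F. Plass, and R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Inf. Process. Lett.*, 8(3):121–123, 1979.
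5. R. Béjar, R. Hähnle, and F. Manyà. A modular reduction of regular logic to classical logic. In *Proc. 31st ISMVL*, pages 221–226, 2001.
6. B. Ben-Moshe, M. J. Katz, and J. S. B. Mitchell. A constant-factor approximation algorithm for optimal 1.5D terrain guarding. *SIAM J. Comput.*, 36(6):1631–1647, 2007.
7. H. L. Bodlaender, B. M. P. Jansen, and S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.*, 28(1):277–305, 2014.
8. É. Bonnet, D. Chakraborty, E. J. Kim, N. Köhler, R. Lopes, and S. Thomassé. Twin-width VIII: delineation and win-wins. arXiv:2204.00722, 2022.
9. É. Bonnet and T. Miltzow. Parameterized hardness of art gallery problems. In *Proc. 24th ESA*, 2016. arXiv:1603.08116.
10. J. Davies, T. Krawczyk, R. McCarty, and B. Walczak. Colouring polygon visibility graphs and their generalizations. arXiv:2103.07803, 2021.
11. R. G. Downey and M. R. Fellows. *Fundamentals of Parameterized Complexity*. Springer, 2013.
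12. P. Elias. Universal codeword sets and representations of the integers. *IEEE Trans. Inf. Theory*, 21(2):194–203, 1975.
13. B. M. P. Jansen. On structural parameterizations of Hitting Set: Hitting paths in graphs using 2-SAT. arXiv:1507.05890, 2015.
14. D. T. Lee and A. K. Lin. Computational complexity of art gallery problems. *IEEE Trans. Inf. Theory*, 32(2):276–282, 1986.
15. D. T. Lee and F. P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. *Networks*, 14(3):393–410, 1984.
16. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080, 2026.
17. *On problems exactly as hard as FPT = W[1].* Preprint, arXiv:2612.10657, 2026.
18. J. O'Rourke. *Art Gallery Theorems and Algorithms*. Oxford University Press, 1987.
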